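\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\BC}{\mathbb C}
\newcommand{\BT}{\mathbb T}
\newcommand{\bC}{\mathbf C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\CV}{\mathcal V}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ud}{{\underline d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title[The quantum group and Laumon spaces]
{A short proof of the quantum group relations in the $K$-theory of
Laumon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

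\begin{abstract}
We give a short proof of the theorem of Braverman and Finkelberg that
the Hecke correspondences define an action of $U_v(\mathfrak{sl}_n)$
on the localized equivariant $K$-theory of the based Laumon spaces.
The commutators are diagonal by bilinearity of the Euler form, so they
are determined by their values on the structure sheaf. The Serre
relations follow from the mere position of the nonzero matrix entries.
The same lemmas identify the module with the universal Verma module,
and give the difference Toda equation as a telescoping sum.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The based Laumon spaces $\fQ_\ud$ parametrize flags of subsheaves in
the trivial rank $n$ bundle on the projective line, with a prescribed
value at infinity. Let $M$ be the sum of their localized equivariant
$K$-groups. The main theorem of A.~Braverman and
M.~Finkelberg~\cite[Theorem~2.12]{bf} says that modifying one member of
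the flag at one point produces operators $E_i,F_i$ on $M$ which obey
the relations of $U_v(\mathfrak{sl}_n)$. They use this action to
explain the difference Toda equation of A.~Givental and
Y.-P.~Lee~\cite{gl}.

The proof in~\cite{bf} treats $[E_i,F_k]$, $i\ne k$, by a
transversality argument. For $i=k$ it computes all the matrix entries,
multiplies them, and verifies the resulting identity in $3i+1$
variables by an analysis of poles. The Serre relations are deduced from
the size and the irreducibility of the universal Verma module.
Later, A.~Tsymbaliuk~\cite{t} extended the action to the quantum loop
algebra by checking each relation in the fixed point basis, and
A.~Negu\c t~\cite{n2} recast it, in the affine setting, in terms of
shuffle algebras. The fixed point basis was identified with the
Gelfand--Tsetlin basis in~\cite{fffr}.

\subsection{}
The purpose of this note is to prove the theorem with almost no
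computation. There are three steps.

(a) The relative tangent characters of a correspondence are single
values of the Euler form. Bilinearity of this form shows, for all $i$
and $k$ at once, that $[E_i,F_k]$ has no off-diagonal entries.

(b) A diagonal operator is known once it is applied to the structure
sheaf. This takes three direct images of line bundles, which are read
off from the leading terms of a rational function of one variable.

(c) The Serre expressions in the $F$'s commute with the $E$'s and kill
the vacuum. The vacuum is cyclic, by an induction which uses only the
position of the nonzero entries. Transposition then gives the Serre
relations for the $E$'s.

Thus we need no transversality, no identity between products of matrix
entries on the diagonal, and no representation theory. We quote only
the smoothness of the moduli spaces, the standard descriptions of their
fixed points and tangent spaces, and the localization theorem. The
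proof occupies~\ref{notation}--\ref{serre}. Section~\ref{cons} derives
the Verma module property and the Toda equation from the same lemmas.

\subsection{Credits}
That the commutator is diagonal is observed in~\cite[2.22]{bf}. The
device of computing such a commutator on the unit class is used by
Negu\c t~\cite{n1} for sheaves on surfaces. Summing fixed point
contributions by residues is standard, see e.g.~\cite{vv}. The two
formulas for $\bp_*$ in Proposition~\ref{push} appear in the proof
of~\cite[Proposition~2.31]{bf}, after the main theorem, as statements
about Whittaker vectors; see~\cite{ft,gt} for further formulas of this
kind. The commutation of Serre expressions with the opposite generators
is classical~\cite[Chapter~4]{j}. A triangularity property relating the
PBW and fixed point bases is used by C.~Shen~\cite{sh}, once the action
is known. What we add is the observation that elementary forms of these
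ideas, taken in the above order, prove the whole theorem. All of them
are proved below in the form we need.

\section{The correspondences and their relations}

\subsection{}
We keep the setting of~\cite{bf}. Let $\bC=\mathbb P^1$ with
coordinate $z$, let $W$ have a basis $w_1,\ldots,w_n$, and put
$\CW=W\otimes\CO_\bC$. The torus
$\BT=\{(t_1,\ldots,t_n,v):t_1\cdots t_n=1\}$ acts on $w_j$ by $t_j^2$
and on the function $z$ by $v^{-2}$. We write $u=v^2$; this is the
character of $T_0\bC$.

For $\ud=(d_1,\ldots,d_{n-1})$, the space $\fQ_\ud$ classifies the flags
$$0=\CW_0\subset\CW_1\subset\ldots\subset\CW_n=\CW,\qquad
\operatorname{rk}\CW_i=i,\quad\deg\CW_i=-d_i,$$
in which $\CW_i$ is a subbundle near $\infty$ with fiber
$\langle w_1,\ldots,w_i\rangle$ at $\infty$. We put $d_0=d_n=0$, and
$\ud\pm i$ means that $d_i$ is replaced by $d_i\pm1$. The
correspondence $\fE_{\ud,i}$ classifies such a flag together with a
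subsheaf $\CW_{i-1}\subset\CW'_i\subset\CW_i$ for which $\CW_i/\CW'_i$
has length one and is supported away from $\infty$. It has projections
$$\fQ_\ud\xleftarrow{\ \bp\ }\fE_{\ud,i}\xrightarrow{\ \bq\ }\fQ_{\ud+i}$$
forgetting $\CW'_i$ and $\CW_i$ respectively, and a line bundle $\fL_i$
with fiber $\Gamma(\CW_i/\CW'_i)$. All these varieties are
smooth~\cite[2.10]{la}.

\subsection{}
A \emph{pattern} is an array of integers
$a=(a_{ij})_{1\le j\le i\le n}$ whose columns satisfy
$$a_{jj}\ge a_{j+1,j}\ge\ldots\ge a_{nj}=0.$$
The $\BT$-fixed points of $\fQ_\ud$ are the flags
$\CW_i(a)=\bigoplus_{j\le i}\CO(-a_{ij}\cdot0)w_j$, where $a$ is a
pattern with row sums $d_i$, see~\cite[2.11]{fk}. Let $\eps_{ij}$ be
the array with a single entry $1$, at the place $(i,j)$. The fixed
points of $\fE_{\ud,i}$ are then the pairs of patterns $a$ and
$b=a+\eps_{ij}$. We call such a pair an \emph{edge} $a\to b$ of
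\emph{color} $i$. The tangent characters at the fixed points are
denoted by $T_a$ and $T_{ab}$.

\subsection{}\label{loc}
Let $\Bbbk$ be the fraction field of $\BC[\BT]$, with $v^{1/2}$
adjoined for the sake of $L_i$ below. Put
$$M=\bigoplus_\ud M_\ud,\qquad
M_\ud=K^\BT(\fQ_\ud)\otimes_{\BC[\BT]}\Bbbk.$$
For a virtual character $V=\sum m_ww$ not containing the trivial
character, put $V^*=\sum m_ww^{-1}$ and
$S(V)=\prod(1-w)^{-m_w}\in\Bbbk^\times$. We use the notation $V^*$ for
arbitrary virtual characters as well.

By the localization theorem~\cite[Chapter~5]{cg}, the localized
$K$-group of a smooth $\BT$-variety with finitely many fixed points is
the ring of $\Bbbk$-valued functions on the fixed set. Inverse images
are those of functions, and the direct image under $\pi:X\to Y$ is
\begin{equation}\label{lef}
(\pi_*\phi)(y)=\sum_{x\in X^\BT,\ \pi(x)=y}\phi(x)\,S(T_xX-T_yY).
\end{equation}
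For nonproper $\pi$ this is the definition. As in the fixed point
formula of~\cite[2.19]{bf}, tangent characters enter here, and a vector
bundle gives the function whose values are the characters of its
fibers. In terms of sheaves, this means that every bundle, including a
representation of $\BT$, is represented by its sheaf of fiberwise
linear functions.

We write $\ket a\in M$ for the function equal to $1$ at $a$ and to $0$
elsewhere. These functions form a basis. The constant function
$1\in M_\ud$ is the class of the structure sheaf.

\subsection{}
For $1\le i\le n-1$ consider the operators
$$f_i=\bp_*\bq^*:M_\ud\to M_{\ud-i},\qquad
\bar e_i=\bq_*(\fL_i\otimes\bp^*):M_\ud\to M_{\ud+i},$$
and the operators acting on $M_\ud$ by the scalars
\begin{gather*}
K_i=t_{i+1}t_i^{-1}v^{2d_i-d_{i-1}-d_{i+1}+1},\qquad
L_i=(t_1\cdots t_i)^{-1}v^{d_i+i(n-i)/2},\\
m_i=t_i^{-1}t_{i+1}^{-1}v^{d_{i+1}-d_{i-1}}.
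\end{gather*}
The operators of~\cite[2.8]{bf} are $K_i,L_i,f_i$ and
$$e_i=-\bar e_im_i,\qquad E_i=e_iK_i^{-i},\qquad F_i=K_i^if_i.$$
Let $(A_{ik})$ be the Cartan matrix of $\mathfrak{sl}_n$. Put
$c_{ik}=(k-i)A_{ik}$, $[2]=v+v^{-1}$, $L_0=L_n=1$, and
$H_i=(K_i-K_i^{-1})/(v-v^{-1})$. For operators $X_1,\ldots,X_{n-1}$ put
$$\Sigma_{ik}(X)=\begin{cases}
X_iX_k-X_kX_i,&|i-k|>1,\\
X_i^2X_k-[2]X_iX_kX_i+X_kX_i^2,&|i-k|=1.\end{cases}$$

\begin{thm}[Braverman--Finkelberg]\label{main}
The operators $E_i,F_i,K_i^{\pm1},L_i^{\pm1}$ on $M$ satisfy the
defining relations of $U_v(\mathfrak{sl}_n)$:
\begin{gather}
\label{r1}L_iL_k=L_kL_i,\qquad K_i=L_{i-1}^{-1}L_i^2L_{i+1}^{-1},\\
\label{r2}L_iE_kL_i^{-1}=v^{\delta_{ik}}E_k,\qquad
L_iF_kL_i^{-1}=v^{-\delta_{ik}}F_k,\\
\label{r3}[E_i,F_k]=\delta_{ik}H_i,\\
\label{r4}\Sigma_{ik}(E)=\Sigma_{ik}(F)=0\qquad(i\ne k).
\end{gather}
Equivalently, \eqref{r1} holds, the $e_i,f_i$ satisfy~\eqref{r2} and
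\begin{equation}\label{r3'}
e_if_k-v^{c_{ik}}f_ke_i=\delta_{ik}H_i,
\end{equation}
and for $x=e$ and $x=f$ we have $[x_i,x_k]=0$ if $|i-k|>1$, and
\begin{equation}\label{r4'}
x_i^2x_k-v^{c_{ki}}[2]x_ix_kx_i+v^{2c_{ki}}x_kx_i^2=0
\qquad\text{if }|i-k|=1.
\end{equation}
\end{thm}

The relations~\eqref{r1} and~\eqref{r2} are read off from the degrees.
They allow us to move the $K$'s past the other generators, and this
gives the equivalence of the two forms. Namely,
$$[E_i,F_k]=v^{-c_{ik}}K_k^k\,(e_if_k-v^{c_{ik}}f_ke_i)\,K_i^{-i}.$$
With $\kappa=K_i^{2i}K_k^k$, the left side of~\eqref{r4'} equals
$\Sigma_{ik}(E)\kappa$ for $x=e$, and
$v^{2c_{ki}}\kappa^{-1}\Sigma_{ik}(F)$ for $x=f$. For $|i-k|>1$ the
operator $K_i$ commutes with $E_k,F_k$. (In~\cite[2.9]{bf} the exponent
in~\eqref{r4'} is printed as $c_{ik}$; the equivalence asserted there
requires $c_{ki}$.) It remains to prove~\eqref{r3'} and~\eqref{r4}.

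\subsection{}\label{notation}
Put $s_{ij}(a)=t_j^2u^{-a_{ij}}$. These are the characters in the fiber
of $\CW_i(a)$ at $0$. For $1\le i\le n$ define the functions
$$G_i=\sum_{j\le i}s_{ij}-\sum_{j<i}s_{i-1,j},\qquad
D_i=\prod_{j\le i}s_{ij}\Big/\prod_{j<i}s_{i-1,j}
=t_i^2u^{d_{i-1}-d_i}.$$
So $G_i$ is the virtual fiber of $\CW_i/\CW_{i-1}$ at $0$, and its
determinant $D_i$ is a constant on each $\fQ_\ud$.

The value of $\fL_i$ on an edge $a\to b=a+\eps_{ij}$ is $s=s_{ij}(a)$;
we call it the character of the edge. Since $s_{ij}(b)=s/u$, we have
\begin{equation}\label{jump}
G_k(b)-G_k(a)=(1-u^{-1})(\delta_{k,i+1}-\delta_{ki})\,s.
\end{equation}
Put $P_{ab}=T_{ab}-T_a$ and $Q_{ab}=T_{ab}-T_b$. Then~\eqref{lef} reads
\begin{equation}\label{matrix}
\bar e_i\ket a=\sum_{a\to b}s\,S(Q_{ab})\ket b,\qquad
f_i\ket b=\sum_{a\to b}S(P_{ab})\ket a,
\end{equation}
where the sums run over the edges of color $i$. All the coefficients in
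these sums are nonzero.

\begin{lem}\label{tangent}
For an edge $a\to b$ of color $i$ and character $s$,
$$P_{ab}=s\,G_i(b)^*,\qquad Q_{ab}=-us^{-1}G_{i+1}(a).$$
\end{lem}

\begin{proof}
Let $\chi(\mathcal A,\mathcal B)$ be the character of
$R\operatorname{Hom}(\mathcal A,\mathcal B(-\infty))$; it is additive
in each argument. Each of $a$, $b$, $(a,b)$ is a chain
$0=\CV_0\subset\ldots\subset\CV_r=\CW$. As for any scheme of flags of
subsheaves (cf.~\cite[3.2]{gl}), the tangent space is
$H^0(\CN(-\infty))$, where $\CN$ is the kernel of the difference of the
two natural maps
$$\bigoplus_{0<l<r}\mathcal Hom(\CV_l,\CW/\CV_l)\longrightarrow
\bigoplus_{0<l<r}\mathcal Hom(\CV_l,\CW/\CV_{l+1}),$$
and the twist accounts for the condition at $\infty$. This difference
is onto, being triangular with surjective diagonal terms. The trivial
bundle $\mathcal End\,\CW$ maps onto $\CN$ at the generic point, so
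$H^1(\CN(-\infty))=0$. Hence the tangent character is
$$\sum_l\chi(\CV_l,\CV_{l+1}/\CV_l)
=\sum_{k<l}\chi(\CV_k/\CV_{k-1},\CV_l/\CV_{l-1}).$$
If we refine the chain by splitting one quotient into a subsheaf
$\mathcal A$ and a quotient $\mathcal B$, this sum increases by
$\chi(\mathcal A,\mathcal B)$. The chain $(a,b)$ refines both $a$ and
$b$. With $\CS=\CW_i(a)/\CW_i(b)$ we get
$$P_{ab}=\chi(\CW_i(b)/\CW_{i-1}(b),\CS),\qquad
Q_{ab}=\chi(\CS,\CW_{i+1}(a)/\CW_i(a)).$$
Finally, $\CS$ is the skyscraper at $0$ with character $s$. So for a
bundle $\CV$ with fiber $V$ at $0$ we have $\chi(\CV,\CS)=sV^*$ and
$\chi(\CS,\CV)=-us^{-1}V$.
\end{proof}

\begin{lem}\label{diag}
The commutator $[\bar e_i,f_k]$ is diagonal in the basis $\ket a$. In
particular, it vanishes for $i\ne k$, since it then changes the degree.
\end{lem}

\begin{proof}
Consider the entries from $a$ to $c\ne a$. For both $f_k\bar e_i$ and
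$\bar e_if_k$ they vanish unless $c=a+\eps_{ij}-\eps_{kl}$ for some
$(i,j)\ne(k,l)$. In that case the entrywise maximum $b$ and minimum $o$
of $a$ and $c$ are patterns, and the only contributions come from the
paths $a\to b\leftarrow c$ and $a\leftarrow o\to c$. The edges $a\to b$
and $o\to c$ have color $i$ and the same character $s$. The edges
$c\to b$ and $o\to a$ have color $k$ and the same character $s'$.
By~\eqref{matrix} the two entries are $s\,S(Q_{ab}+P_{cb})$ and
$s\,S(Q_{oc}+P_{oa})$. They are equal, because Lemma~\ref{tangent}
and~\eqref{jump} give
\[Q_{ab}-Q_{oc}=(1-u)(\delta_{ki}-\delta_{k,i+1})\,s'/s
=P_{oa}-P_{cb}.\qedhere\]
\end{proof}

\begin{prop}\label{push}
For the correspondences of color $i$ we have
\begin{align*}
(1-u)\,\bp_*1&=1,&(1-u)\,\bq_*1&=1-D_{i+1}G_{i+1}^*,\\
(1-u)\,\bp_*\fL_i&=D_i,&(1-u)\,\bq_*\fL_i&=u\,(D_{i+1}-G_{i+1}).
\end{align*}
The right sides are taken on the target. The formulas for $\bq_*$
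include the case $d_i=0$, when the correspondence is empty.
\end{prop}

The formula for $\bq_*1$ will be used only in Section~\ref{cons}.

\begin{proof}
To a pattern we attach the rational functions
$$R_i(x)=\frac{\prod_{j\le i}(x-s_{ij})}{\prod_{j<i}(x-s_{i-1,j})}
=\begin{cases}x-G_i+O(x^{-1}),&x\to\infty,\\
-D_i(1-G_i^*x+O(x^2)),&x\to0.\end{cases}$$
Factors with different $j$ never coincide. So outside $0,\infty$ the
zeros and poles are simple. The zeros of $R_i$ are the $s_{ij}$ for
which adding $\eps_{ij}$ gives a pattern. The poles of $R_{i+1}$ are
the $s_{ij}$ for which subtracting $\eps_{ij}$ gives a pattern.

By~\eqref{jump} we may rewrite Lemma~\ref{tangent} as
$$P_{ab}=u-1+s\,G_i(a)^*,\qquad Q_{ab}=u-1-(s/u)^{-1}G_{i+1}(b).$$
Since $S(xG_i^*)=-D_i/R_i(x)$ and $S(-G_{i+1}/x)=R_{i+1}(x)/x$, this
means that
\begin{equation}\label{res}
(1-u)S(P_{ab})=\Res_{x=s}\frac{D_i\,dx}{xR_i(x)},\qquad
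(1-u)S(Q_{ab})=\Res_{x=s/u}\frac{R_{i+1}(x)\,dx}{x^2},
\end{equation}
with $D_i,R_i$ taken at $a$, and $R_{i+1}$ at $b$. Thus the values of
$(1-u)$ times $\bp_*1$, $\bp_*\fL_i$, $\bq_*1$, $\bq_*\fL_i$ are the
sums of the residues outside $0,\infty$ of the forms
$$\frac{D_i\,dx}{xR_i},\qquad\frac{D_i\,dx}{R_i},\qquad
\frac{R_{i+1}\,dx}{x^2},\qquad\frac{uR_{i+1}\,dx}{x}.$$
By the expansions above, the residues of these forms at $(0,\infty)$
are $(-1,0)$, $(0,-D_i)$, $(D_{i+1}G_{i+1}^*,-1)$ and
$(-uD_{i+1},uG_{i+1})$. The residue theorem finishes the proof.
\end{proof}

\subsection{}\label{comm}
We prove~\eqref{r3'}. Comparing degrees, we see that $m_i$ commutes
with $\bar e_i$ and that $m_if_k=v^{c_{ik}}f_km_i$. Therefore
$$e_if_k-v^{c_{ik}}f_ke_i=-v^{c_{ik}}[\bar e_i,f_k]\,m_i.$$
By Lemma~\ref{diag} this vanishes for $i\ne k$, and for $i=k$ it is the
multiplication by its value on $1\in M_\ud$. Proposition~\ref{push}
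gives
$$(1-u)^2\,\bar e_if_i1=u(D_{i+1}-G_{i+1}).$$
On $\fE_{\ud,i}$ we have $\bq^*D_{i+1}=u\,\bp^*D_{i+1}$ and,
by~\eqref{jump}, $\bq^*G_{i+1}=\bp^*G_{i+1}+(1-u^{-1})\fL_i$. So the
same Proposition and the projection formula give
\begin{align*}
(1-u)^2f_i\bar e_i1
&=(1-u)\,\bp_*\bigl(u\,\bp^*(uD_{i+1}-G_{i+1})+(1-u)\fL_i\bigr)\\
&=u(uD_{i+1}-G_{i+1})+(1-u)D_i.
\end{align*}
In the difference $G_{i+1}$ cancels, and
$[\bar e_i,f_i]=(uD_{i+1}-D_i)/(1-u)$. Since $m_iuD_{i+1}=vK_i$ and
$m_iD_i=vK_i^{-1}$, we obtain
$$[e_i,f_i]=-\frac{v(K_i-K_i^{-1})}{1-v^2}=H_i.$$
This proves~\eqref{r3'} and~\eqref{r3}. For the Serre relations we need
one combinatorial fact.

\begin{lem}\label{cyclic}
Let $X_1,\ldots,X_{n-1}$ be operators on $M$ such that the entry of
$X_i$ from $a$ to $b$ is nonzero exactly when $a\to b$ is an edge of
color $i$. Then they generate $M$ from the vector $\ket0$.
\end{lem}

\begin{proof}
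We show that $\ket b$ is generated, by induction on
$h(b)=\sum_{i,j}(n-j)b_{ij}$. Let $b\ne0$. Let $j$ be its first nonzero
column, and let $i$ be the last row with $b_{ij}>0$. Then
$a=b-\eps_{ij}$ is a pattern. For $l<j$ the array $a+\eps_{il}$ is not
a pattern, because $a_{i-1,l}=0$. Hence $X_i\ket a$ is a nonzero
multiple of $\ket b$ plus a combination of the $\ket{a+\eps_{il}}$ with
$l>j$. These patterns, and $a$ itself, have smaller $h$ than $b$.
\end{proof}

\subsection{}\label{serre}
We prove~\eqref{r4}. The relations~\eqref{r1}--\eqref{r3} imply that
$\Sigma=\Sigma_{ik}(F)$ commutes with every $E_l$. This is clear for
$l\ne i,k$. For $|i-k|>1$ it holds because $[H_i,F_k]=[H_k,F_i]=0$. For
$|i-k|=1$ put $h_r=(v^rK_l-v^{-r}K_l^{-1})/(v-v^{-1})$, so that
$h_{r-1}-[2]h_r+h_{r+1}=0$. Moving the $K$'s to the right, we find
\begin{align*}
l=k:\quad[E_l,\Sigma]&=F_i^2\,(h_0-[2]h_1+h_2)=0,\\
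l=i:\quad[E_l,\Sigma]&=F_iF_k\,(h_{-1}-[2]h_0+h_1)
+F_kF_i\,(h_{-2}-[2]h_{-1}+h_0)=0.
\end{align*}
Now $\Sigma\ket0=0$ for degree reasons, and by~\eqref{matrix}
Lemma~\ref{cyclic} applies to the $E_l$. Hence $\Sigma_{ik}(F)=0$.

Next take the transposed matrices in the basis $\ket a$. The pair
$({}^tF,{}^tE)$ satisfies~\eqref{r1}--\eqref{r3} in place of $(E,F)$,
with the same $K_i,L_i$, and by~\eqref{matrix} Lemma~\ref{cyclic}
applies to the ${}^tF_l$. The same argument gives
$\Sigma_{ik}({}^tE)=0$. This matrix is the transpose of
$\pm\Sigma_{ik}(E)$, so Theorem~\ref{main} is proved. \qed

\section{The Verma module and the Toda equation}\label{cons}

\subsection{}
Let $\mathfrak M$ be the universal Verma module over $\Bbbk$. It is the
universal $U_v(\mathfrak{sl}_n)$-module generated by a vector which is
killed by the $F_i$, and on which the $L_i$ act as they do on $\ket0$.

\begin{cor}
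The map $\mathfrak M\to M$ sending the generator to $\ket0$ is an
isomorphism.
\end{cor}

\begin{proof}
It is onto by Lemma~\ref{cyclic}. By the PBW
theorem~\cite[Chapter~8]{j}, $\dim\mathfrak M_\ud$ is the number of
ways to write $\sum d_i\alpha_i$ as a sum of positive roots. These
correspond bijectively to the patterns with row sums $\ud$: the root
$\alpha_j+\ldots+\alpha_i$ is taken $a_{ij}-a_{i+1,j}$ times.
\end{proof}

\subsection{}
Denote by $\int$ the direct image~\eqref{lef} from $\fQ_\ud$ to a
point, and put $J_\ud=\int1$. This is the class
$[R\Gamma(\fQ_\ud,\CO)]$ of~\cite{bf}. We set $J_\ud=0$ if some $d_i$
is negative.

\begin{cor}[Givental--Lee]
With $D_i=t_i^2u^{d_{i-1}-d_i}$ we have
$$D_1^{-1}J_\ud+\sum_{i=1}^{n-1}D_{i+1}^{-1}(J_\ud-J_{\ud-i})
=\Bigl(\sum_{j=1}^nt_j^{-2}\Bigr)J_\ud.$$
\end{cor}

\begin{proof}
Push $1$ from $\fE_{\ud-i,i}$ to a point, through $\bp$ and through
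$\bq$. By Proposition~\ref{push} we get
$J_{\ud-i}=J_\ud-D_{i+1}\int G_{i+1}^*$. Also $G_1^*=D_1^{-1}$. So the
left side of the Corollary is $\int(G_1^*+\ldots+G_n^*)$, and the sum
under the integral telescopes to $\sum t_j^{-2}$.
\end{proof}

This is the Toda recursion of~\cite[2.3]{gl}. In the notation
of~\cite[2.33]{bf} it says that
$\mathfrak G\mathfrak J=(\sum t_j^{-2})\mathfrak J$. (The eigenvalue is
printed there as $\sum t_j^2$; the sign of the exponent is fixed by the
term $\ud=0$.)

\end{document}
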